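\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\name}{\mathrm{name}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\VD}{V_{DP}}
\newcommand{\gmu}{\tilde{\mu}_E}
\newcommand{\dm}{d_{\mu_E}}
\newcommand{\dg}{d_{\tilde{\mu}}}
\newcommand{\dn}{d_{\nu}}

\begin{document}

\title{Graded and nested $\mu$-distances for semidirected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maxfield, Xu and An\'e extended the Robinson-Foulds distance to semidirected
networks by counting paths from edges to leaves, and obtained a distance on
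strongly tree-child networks. A recent variant gives a distance on binary
orchard networks. We remove all degree restrictions by grading each path by the
number of omnians it visits. The graded representation equals the original one
on strongly tree-child networks, and it distinguishes every orchard network
from every other network. Polytomies, stacks, parallel edges and multiple roots
are allowed, and only a rank condition weaker than being orchard is needed. The
associated distance can be computed in polynomial time, and in near-linear time
with randomization. A refinement is a distance on all semidirected networks.
It can be computed in polynomial time for bounded degree, hence for all binary
networks.
\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{enetic} data often reveal hybridization without revealing
where the root of a phylogeny lies. The estimated history is then a
semidirected network. To compare such estimates, one would like a measure that
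is fast to compute, that vanishes only for isomorphic networks, and that
reduces to the Robinson-Foulds (RF) distance \cite{RF} on trees.

Maxfield, Xu and An\'e \cite{MXA} gave the first such measure. Building on the
$\mu$-representation of rooted networks \cite{CRV}, they record for each edge
the number of paths to each leaf. Their main theorem is that the resulting
dissimilarity $\dm$ is a distance on strongly tree-child networks. They showed
that this fails for weakly tree-child networks. They also conjectured that
$\dm$ may separate stack-free orchard networks, and that one more coordinate,
counting paths to hybrid nodes, may suffice for all orchard networks.

For rooted binary networks, the corresponding statements are proved in
\cite{BESS} and \cite{CPRC}. The closest work to ours is that of Ribas, Pons
and An\'e \cite{RPA}. They add this coordinate, and a second vector on some
directed edges, to obtain a distance on \emph{binary} orchard semidirected
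networks. Their class does not contain that of \cite{MXA}, where degrees are
arbitrary, and large degrees are a real obstacle. Reichling, van Iersel and
Murakami \cite{RIM} encode rooted semi-binary stack-free orchard networks by
$\mu$-vectors and in-degrees. They show that this fails for non-binary
networks, even if out-degrees are recorded too.

In this work, we count paths according to how many \emph{omnians} they visit.
An omnian is a node whose children are all hybrid, for some position of the
root. Strongly tree-child networks have no omnians, so our graded
representation $\gmu$ coincides with that of \cite{MXA} on them. We prove that
$\gmu$ determines each orchard network, of any degree, among all networks. This
covers the classes of \cite{MXA} and \cite{RPA}, and all weakly tree-child
networks. The proof needs only a linear independence condition, which also
holds for many networks that are not orchard. We further show that no fixed
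number of path-counting coordinates can separate all orchard networks. For a
fixed number of leaves, the number of coordinates that we use is optimal up to
a logarithmic factor.

We then refine $\gmu$ to a representation $\nu_E$ that gives a distance on
\emph{all} semidirected networks, still equal to $\dm$ on strongly tree-child
ones. It can be computed in polynomial time if the networks have no twin
omnians, or if their degrees are bounded. Some restriction is unavoidable
unless graph isomorphism is solvable in polynomial time \cite{CLRV14}.

The refinement names a node recursively after its children. For rooted
networks, this idea underlies Nakhleh's metric \cite{Nak}, its analysis and
extension in \cite{CLRV08b}, and labellable networks \cite{FS}. See also
\cite{PCHF} for a polynomial invariant of a different kind. We name only the
omnians in this way, which is what preserves the RF distance.

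\section{Basic definitions for semidirected networks}

We use the framework of \cite{MXA}. A semidirected graph has directed edges
$(u,v)$, with \emph{parent} $u$ and \emph{child} $v$, and undirected edges
$uv$. Parallel edges are allowed. A node is \emph{hybrid} if it has at least
two incoming edges, which are then \emph{hybrid edges}. All other nodes and
edges are \emph{tree nodes} and \emph{tree edges}. We write $V_H$ and $E_H$ for
the sets of hybrid nodes and hybrid edges.

A \emph{network} is a semidirected graph in which no orientation of the
undirected edges creates a directed cycle, and some orientation creates no new
hybrid edge. An orientation of the latter kind is a \emph{rooted partner}. In
an \emph{$\cL$-network}, all rooted partners have the same leaves (nodes of
out-degree 0), and these are labeled bijectively by $\cL$. We set $n=|\cL|$.

The \emph{completion} of a network directs each edge whose direction is the
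same in all rooted partners. Two $\cL$-networks are \emph{isomorphic}, written
$N\cong N'$, if their completions are isomorphic by a map preserving leaf
labels. From now on, every network is replaced by its completion.

We use the following facts from \cite[Sec.~III]{MXA}. The nodes with an
incoming edge form the \emph{directed part} $\VD$, and are incident to no
undirected edge. The other nodes, with the undirected edges, form a forest
whose trees are the \emph{root components}. A rooted partner is obtained by
choosing one root in each root component. In an $\cL$-network, no node of
degree 1 is incident to an undirected edge, and a leaf outside $\VD$ is
isolated.

Deleting an undirected edge from its root component leaves two trees. We call
their node sets the \emph{sides} of the edge. For a vector-valued function $f$
on nodes and a node set or root component $S$, we write
$f(S)=\sum_{u\in S}f(u)$. Sums over edges count parallel edges separately, and
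$\delta_i$ is the unit vector with index $i$.

\begin{defn}[\textbf{edge-based representation}]
For a vector-valued function $f$ on the nodes of $N$, the multiset $R(N,f)$ has
the following \emph{entries}:
\begin{itemize}
\item for each directed edge $(u,v)$, the vector $f(v)$, tagged $\mathsf{h}$ if
the edge is hybrid and $\mathsf{t}$ otherwise;
\item for each undirected edge with sides $S$ and $S'$, the unordered pair of
vectors $f(S),f(S')$, which is kept as a pair even if they are equal;
\item for each root component $T$, the vector $f(T)$, tagged $\mathsf{r}$.
\end{itemize}
\end{defn}

Let $m(u)=\delta_i$ if $u$ is the leaf labeled $i$, and
$m(u)=\sum_{(u,v)}m(v)$ otherwise. Up to notation, the representation of
\cite{MXA} is $\mu_E(N)=R(N,m)$, and
$\dm(N,N')=|\mu_E(N)\triangle\mu_E(N')|$, where $\triangle$ is the symmetric
difference of multisets.

A rooted partner is \emph{tree-child} if each non-leaf node has a child that is
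a tree node. A network is \emph{strongly} (resp.\ \emph{weakly})
\emph{tree-child} if every (resp.\ some) rooted partner is tree-child. We rely
on the following result.

\begin{thmA}[{\cite[Theorem~1]{MXA}}]
Two strongly tree-child $\cL$-networks have the same representation $\mu_E$ if
and only if they are isomorphic.
\end{thmA}

Omnians were introduced for rooted networks in \cite{JvI}, and extended to
semidirected networks in \cite{HHIJM}.

\begin{defn}[\textbf{omnian}]
An \emph{omnian} is a non-leaf node with no outgoing tree edge and at most one
incident undirected edge. The set of omnians is denoted by $\Omega$.
\end{defn}

An omnian has at least one outgoing edge, since it is neither a leaf nor a node
of degree 1 on an undirected edge. All its children are hybrid. A network is
strongly tree-child exactly when it has no omnian. Indeed, an omnian has no
tree child once its undirected edge, if any, is directed towards it. Every
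other non-leaf node has a tree child in each rooted partner.

As in the rooted case \cite{IJJM}, omnians can be removed by adding leaves.
Suppose that $\Omega$ is labeled bijectively by a set $Z$ disjoint from $\cL$.
Let $N^+$ be obtained by adding a directed edge from each omnian to a new leaf
carrying its label. Let $m^+$ be the function $m$ of $N^+$. For a non-leaf node
$u$ of $N$, summing over edges of $N$ gives
\begin{equation}\label{eq:plus}
m^+(u)=\sum_{(u,v)}m^+(v)+
\begin{cases}\delta_\ell&\text{if $u\in\Omega$ has label $\ell$,}\\
0&\text{if $u\notin\Omega$.}\end{cases}
\end{equation}

\begin{lem}\label{lem:plus}
Let $N$ and $N'$ be $\cL$-networks whose omnians are labeled bijectively by the
same set $Z$. If $R(N,m^+)=R(N',m^+)$, then $N\cong N'$.
\end{lem}
\begin{proof}
The $(\cL\cup Z)$-networks $N^+$ and $N'^+$ have no omnians, so they are
strongly tree-child. The multiset $\mu_E(N^+)$ consists of $R(N,m^+)$ and one
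entry $\delta_\ell$ tagged $\mathsf{t}$ for each $\ell\in Z$, and likewise for
$N'$. Theorem~A gives a label-preserving isomorphism from $N^+$ to $N'^+$. It
restricts to an isomorphism from $N$ to $N'$.
\end{proof}

Orchard networks \cite{ESS,JM} are those that can be dismantled by cherry
reductions. To treat all degrees at once, we break these reductions into single
edge deletions. A node is a \emph{sink} if all its edges are directed towards
it. An edge $(u,v)$ or $uv$ is \emph{pendant at $u$} if $v$ has degree 1.

\begin{defn}[\textbf{reduction step, orchard network}]\label{def:orchard}
Let $f$ be an edge pendant at $u$. A \emph{reduction step at $u$ with witness
$f$} is one of the following operations.
\begin{itemize}
\item[(O1)] Delete an edge $e\neq f$ that is pendant at $u$ or directed from
$u$ to a sink.
\item[(O2)] Delete $f$, provided that apart from $f$, the node $u$ has no
outgoing edge and at most one undirected edge.
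\end{itemize}
An $\cL$-network is \emph{orchard} if all its edges can be deleted by
successive reduction steps.
\end{defn}

Step (O2) lets $u$ take the place of the leaf below it. Reducing a cherry is a
step (O1), followed by (O2) if the common parent is to be suppressed. Reducing
a reticulated cherry is the same, after a step (O2) at the hybrid node if it is
not yet a sink. So Definition~\ref{def:orchard} includes the usual rooted
orchard networks of any degree, and the binary orchard networks of \cite{RPA}.

A network with an orchard rooted partner is orchard, because the same steps
remain valid when the edges of root components are undirected. Our notion is
thus of the ``weakly orchard'' kind studied in \cite{HHIJM}. In particular,
weakly tree-child networks are orchard. In a tree-child rooted partner, we can
visit the nodes from the leaves up and delete all edges out of each node, using
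an edge to a tree child as witness.

\section{Properties of orchard networks}

The \emph{child vector} $\ch(u)\in\mathbb{Z}^V$ of a node $u$ has as its
$v$-coordinate the number of directed edges $(u,v)$. By a \emph{part} of $N$ we
mean either $\VD$ or a root component.

\begin{defn}[\textbf{independent network}]
An $\cL$-network is \emph{independent} if
\begin{itemize}
\item[(I1)] the child vectors of the omnians in any one part are linearly
independent over $\Q$; and
\item[(I2)] no two root components $T\neq T'$ have $\ch(T)=\ch(T')\neq0$.
\end{itemize}
\end{defn}

Condition (I1) can be tested by Gaussian elimination, and (I2) is vacuous if
there is a single root component. Independence is the only property of orchard
networks that we will need.

\begin{prop}\label{prop:orchard}
Every orchard $\cL$-network is independent.
\end{prop}
\begin{proof}
Fix a sequence of steps deleting all edges of $N$. We make two observations
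about any moment in this sequence.

(a) \emph{If $(u,v)$ is pendant at $u$, then a step has already occurred at
every other parent of $v$ in $N$.} This holds because a directed edge can only
be deleted by a step at its parent.

(b) \emph{If $uv$ is pendant at $u$, then a step has already occurred at every
node in the side of $uv$ that contains $v$.} We use induction on the size of
this side. In $N$, the node $v$ has at least one edge other than $uv$, and no
incoming edge. These other edges were deleted while $uv$ was present, so they
were deleted by steps at $v$. Each undirected one was pendant at $v$ when it
was deleted, and the induction hypothesis applies to it. This proves (b).

For (I1), suppose that $\sum_{z\in S}\alpha_z\ch(z)=0$, where $S$ is a nonempty
set of omnians in one part and all $\alpha_z\neq0$. Omnians have outgoing
edges, so some step occurs at a node of $S$. Let the first such step occur at
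$z$, with witness $f$. If $f=(z,v)$ is directed, then $z$ is the only parent of
$v$ in $S$ by (a). The $v$-coordinate of the sum is then nonzero, a
contradiction. If $f$ is undirected, then it is the only undirected edge of $z$
in $N$, so its other side contains all other nodes of the part. By (b) we get
$S=\{z\}$, which contradicts $\ch(z)\neq0$.

For (I2), suppose that $\ch(T)=\ch(T')\neq0$ with $T\neq T'$. Consider the
first step at a node of $T$ or $T'$, say at $u\in T$. By (b), its witness is a
directed edge $(u,v)$. Since $\ch(T)=\ch(T')$, the node $v$ also has a parent
in $T'$. This contradicts (a).
\end{proof}

A network is \emph{bicombining} if all its hybrid nodes have in-degree 2. In
this case (I1) has a combinatorial form.

\begin{prop}\label{prop:bicombining}
A bicombining network violates (I1) if and only if some part contains disjoint
nonempty sets of omnians $S$ and $S'$ with $\ch(S)=\ch(S')$.
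\end{prop}
\begin{proof}
Such sets give a linear relation. Conversely, given a nontrivial relation, let
$S$ and $S'$ be the sets of omnians with positive and negative coefficients. A
hybrid node with a parent in one set must have a parent in the other, and it
has only two incoming edges. Hence $\ch(S)=\ch(S')$, and both sets are
nonempty.
\end{proof}

For example, consider a binary rooted network whose only omnians have children
$\{h_1,h_2\}$, $\{h_2,h_3\}$ and $\{h_3,h_1\}$. It is independent. It is not
orchard, since by (a) none of the three omnians can be the first of them to
have a step. Also, in a bicombining rooted tree-sibling network, each hybrid
node has at most one omnian parent, so the omnians have child vectors with
disjoint supports. All such networks are independent, including the
time-consistent ones of \cite{CLRV08}.

\section{Vectors and Representations}

Part~\ref{sec:graded} defines the graded representation.
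Part~\ref{sec:properties} transfers linear independence from child vectors to
graded vectors, and part~\ref{sec:reconstruct} uses this to recover the
network. Part~\ref{sec:nested} treats arbitrary networks.

\subsection{Graded $\mu$-representation}\label{sec:graded}

\begin{defn}[\textbf{graded $\mu$-representation}]
Let $x$ and $y$ be indeterminates. The \emph{weight} $w(u)$ of a node is $x$ if
$u$ is an omnian in $\VD$, $y$ if $u$ is an omnian in a root component, and $1$
otherwise. Define $\lambda(u)\in\mathbb{Z}[x,y]^{\cL}$ by
$\lambda(u)=\delta_i$ for the leaf labeled $i$, and for other nodes by
\begin{equation}\label{eq:lambda}
\lambda(u)=w(u)\,\sigma(u),\qquad \sigma(u)=\sum_{(u,v)}\lambda(v).
\end{equation}
The \emph{graded $\mu$-representation} of $N$ is $\gmu(N)=R(N,\lambda)$.
\end{defn}

For $v\in\VD$, the coefficient of $x^j$ in the $i$-coordinate of $\lambda(v)$
is the number of paths from $v$ to leaf $i$ that visit exactly $j$ omnians. In
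particular, $\lambda(v)$ is nonzero and does not involve $y$. Setting $x=y=1$
turns $\gmu(N)$ into $\mu_E(N)$, and the two are equal if $N$ has no omnian.

We regard $\lambda(u)$ as the list of its integer coefficients. Linear
independence always means independence over $\Q$.

\begin{example}\label{ex:family}
Let $k\geq2$, and let $S$ be a nonempty proper subset of $\{1,\dots,k\}$. The
rooted network $N_S$ has leaves $a,b,c,d$ and the following $4k+6$ edges, where
$h_0=b$:
\begin{itemize}
\item $(r,p)$, $(r,q)$, $(r,h_k)$, $(p,a)$, $(q,c)$ and $(g,d)$;
\item $(h_j,v_j)$, $(v_j,h_{j-1})$ and $(v_j,g)$ for $1\leq j\leq k$;
\item $(p,h_j)$ for $j\in S$, and $(q,h_j)$ for the other $j\geq1$.
\end{itemize}
Different sets $S$ give non-isomorphic networks. Each $N_S$ is stack-free, that
is, no hybrid node has a hybrid child. It is also orchard. First delete
$(g,d)$. Then, for $j=1,\dots,k$, delete $(v_j,g)$, $(v_j,h_{j-1})$,
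$(h_j,v_j)$, and the edge from $p$ or $q$ to $h_j$. The remaining edges form a
tree.

We have $m(h_j)=\delta_b+j\delta_d$, and there are $2j$ paths from $h_j$ to
hybrid nodes, counting the trivial path. So for $k=4$, the networks
$N_{\{1,4\}}$ and $N_{\{2,3\}}$ have the same path counts at every node. They
are not separated by $\mu_E$, by its extension proposed in \cite{MXA}, or by
the representation of \cite{RPA}.

The omnians of $N_S$ are $v_2,\dots,v_k$. The $b$-coordinate of $\lambda(p)$ is
therefore $\sum_{j\in S}x^{j-1}$, which determines $S$.
\end{example}

\subsection{Properties for independent networks}\label{sec:properties}

Call $v\in\VD$ a \emph{top} if it is hybrid or has a parent in a root
component. Every other node of $\VD$ is a tree node whose parent is in $\VD$.
The next lemma is the main step. It is analogous to the rank test for
observability of a linear system \cite{Hautus}, with the leaves as outputs.

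\begin{lem}\label{lem:independent}
Suppose that the omnians in $\VD$ have linearly independent child vectors. Then
each of the following families is linearly independent:
\begin{enumerate}
\item the vectors $\lambda(v)$ of the leaves and omnians in $\VD$;
\item the vectors $\lambda(v)$ of the tops.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof, all nodes and sums are restricted to $\VD$. Suppose that
$\sum_v\alpha_v\lambda(v)=0$ with $\alpha_v\in\Q$. Define $F(v)\in\Q[x]$, from
the top down, by
\begin{equation}\label{eq:F}
F(v)=\alpha_v+\sum_{(u,v)}w(u)F(u).
\end{equation}
Thus $F(v)$ is a sum over the paths ending at $v$. A path starting at $u$
contributes $\alpha_u$ times the product of the weights of its nodes other than
$v$. If $v$ is the leaf labeled $i$, this sum is the $i$-coordinate of
$\sum_u\alpha_u\lambda(u)$. So $F$ vanishes at leaves.

We claim that $F$ also vanishes at omnians. If not, let $j\geq0$ be the largest
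degree of a nonzero $F(z)$ with $z$ an omnian. Let $g(u)$ be the coefficient of
$x^{j+1}$ in $w(u)F(u)$. Then $g$ vanishes at leaves and is nonzero at some
omnian. Call a node \emph{ordinary} if it is neither a leaf nor an omnian.
Taking the coefficient of $x^{j+1}$ in \eqref{eq:F} gives
\begin{equation}\label{eq:g}
\sum_{(u,v)}g(u)=
\begin{cases}g(v)&\text{if $v$ is ordinary,}\\0&\text{otherwise.}\end{cases}
\end{equation}
An ordinary node $u$ has a tree child $v$, and for this $v$ the left side of
\eqref{eq:g} is $g(u)$. By induction from the leaves up, $g$ vanishes at all
ordinary nodes. Now \eqref{eq:g} says that $\sum_z g(z)\ch(z)=0$, where $z$
ranges over omnians. This contradicts the hypothesis and proves the claim.

Suppose that $\alpha\neq0$. Choose $v$ with $\alpha_v\neq0$ such that $\alpha$
vanishes at all proper ancestors of $v$. Then $F(v)=\alpha_v\neq0$, so $v$ is
ordinary. Hence $\alpha$ cannot be supported on leaves and omnians, which
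proves part 1.

For part 2, suppose that $\alpha$ is supported on tops. Follow tree edges from
$v$ until first reaching a leaf or an omnian. The nodes after $v$ on this path
are not tops, and their parents have weight 1. By \eqref{eq:F}, $F$ equals
$\alpha_v$ along the whole path. This is impossible at its last node.
\end{proof}

The next lemma will let us compare an independent network with an arbitrary
one. The \emph{monoid generated} by a collection of vectors is the set of their
linear combinations with nonnegative integer coefficients.

\begin{lem}\label{lem:monoid}
Let $A$ and $A'$ be finite multisets of nonzero vectors with nonnegative
coordinates. Suppose that they generate the same monoid and have the same sum.
If $A$ is linearly independent, then $A=A'$.
\end{lem}
\begin{proof}
Each $a\in A$ is a sum of elements of $A'$, each of which is a nonempty sum of
elements of $A$. By independence the first sum has a single term, so $a\in A'$.
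As $A$ has no repeated element, $A$ is contained in $A'$. The remaining
elements of $A'$ sum to zero, so there are none.
\end{proof}

\subsection{Reconstructing an independent network}\label{sec:reconstruct}

\begin{thm}\label{thm:graded}
Let $N$ be an independent $\cL$-network and $N'$ any $\cL$-network. Then
$\gmu(N)=\gmu(N')$ if and only if $N\cong N'$.
\end{thm}
\begin{proof}
Isomorphic networks clearly have the same representation. Conversely, assume
that $\gmu(N)=\gmu(N')$. We will match the omnians of the two networks and
apply Lemma~\ref{lem:plus}.

Leaf $i$ is isolated exactly when no entry of an edge involves coordinate $i$.
So $N$ and $N'$ have the same isolated leaves, and we may delete them. Now all
leaves are in the directed part, and $\ch(T)\neq0$ for each root component $T$.

\emph{Step 1: hybrid nodes.}
In any such network, summing \eqref{eq:lambda} over non-leaf nodes and adding
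the leaves gives
\[
\sum_{u\in V}\lambda(u)=\sum_{i\in\cL}\delta_i+\sum_{(u,v)}\lambda(v)
+\sum_{z\in\Omega}(w(z)-1)\sigma(z).
\]
Each tree node in $\VD$ is the child of exactly one directed edge. Cancelling
these terms yields
\begin{multline}\label{eq:balance}
\sum_{h\in V_H}\lambda(h)-\sum_{z\in\Omega}(w(z)-1)\sigma(z)\\
=\sum_{i\in\cL}\delta_i+\sum_{(u,h)\in E_H}\lambda(h)-\sum_T\lambda(T),
\end{multline}
where $T$ ranges over root components. (A related ungraded identity for rooted
networks is used in \cite{RIM}.) The right side of \eqref{eq:balance} is
determined by $\gmu$, so the left side is the same for $N$ and $N'$.

The set of vectors of hybrid nodes is the same in both networks, since it is
the set of vectors tagged $\mathsf{h}$. Each of these vectors belongs to at
least one hybrid node of $N'$, and to exactly one of $N$ by
Lemma~\ref{lem:independent}(2). At $x=y=1$ they remain nonzero and nonnegative,
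and the sum over $\Omega$ in \eqref{eq:balance} vanishes. So each belongs to
exactly one hybrid node of $N'$ as well. Hence $\sum_{h\in V_H}\lambda(h)$ is
the same for both networks. By \eqref{eq:balance}, so is
\begin{equation}\label{eq:omniansum}
\sum_{z\in\Omega}(w(z)-1)\sigma(z).
\end{equation}

\emph{Step 2: omnians in the directed part.}
Let $B$ be the multiset of vectors $\lambda(v)$ of the leaves and omnians in
the directed part of $N$. Define $B'$ likewise for $N'$. By \eqref{eq:lambda},
$B$ generates the same monoid as all the vectors $\lambda(v)$ with $v\in\VD$,
which are the vectors in the entries of directed edges. So $B$ and $B'$
generate the same monoid.

Setting $y=1$ in \eqref{eq:omniansum} and multiplying by $x/(x-1)$ gives
$\lambda(\Omega\cap\VD)$. So $B$ and $B'$ also have the same sum. By
Lemmas~\ref{lem:independent}(1) and~\ref{lem:monoid}, $B=B'$. In both networks,
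the elements of $B$ that belong to omnians are those divisible by $x$.

\emph{Step 3: omnians in root components.}
At $y=1$ we have $\lambda(T)=\sum_v\ch(T)_v\lambda(v)$, and only tops
contribute to this sum. By (I2) and Lemma~\ref{lem:independent}(2), the root
components of $N$ have distinct vectors $\lambda(T)$. The entries tagged
$\mathsf{r}$ therefore give a unique bijection $T\mapsto T'$ between the root
components of $N$ and $N'$ that preserves these vectors. The two vectors of an
undirected edge sum to the vector of its root component. So the edges of $T$
and those of $T'$ contribute the same multiset of entries.

Let $A_T$ be the multiset of vectors $\lambda(z)$ of the omnians in $T$, and
define $A_{T'}$ likewise. We have
$\lambda(z)=y\sum_{h\in V_H}\ch(z)_h\lambda(h)$ for these omnians. So $A_T$ is
linearly independent by (I1) and Lemma~\ref{lem:independent}(2).

Let $S$ be either $T$ or a side of one of its edges. The terms of $\lambda(S)$
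that involve $y$, which we call its \emph{$y$-part}, sum to
$\lambda(S\cap\Omega)$. Moreover, $\{z\}$ is one of these sets $S$ for each
omnian $z$ in $T$, because $z$ has at most one undirected edge. Thus $A_T$
generates the same monoid as the $y$-parts of the vectors $\lambda(S)$, and its
sum is the $y$-part of $\lambda(T)$. The same holds for $T'$, so
$A_T=A_{T'}$ by Lemma~\ref{lem:monoid}.

\emph{Step 4: change of basis.}
In both networks, label an omnian $z$ by $\lambda(z)$ if it is in the directed
part, and by $(\lambda(T),\lambda(z))$ if it is in a root component $T$. By
Steps 2 and 3, these are bijective labelings by the same set $Z$.

We define a linear map $\Phi$ from the span of $B$ to $\Q^{\cL\cup Z}$ by
giving its values on the basis $B$. Set $\Phi(\delta_i)=\delta_i$ for
$i\in\cL$. If $\beta\in B$ belongs to an omnian, then $\beta/x$ is a sum of
elements of $B$. These have smaller degree in $x$ than $\beta$, because all
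coefficients are nonnegative. By induction on the degree we may set
\[
\Phi(\beta)=\Phi(\beta/x)+\delta_\beta .
\]
For each root component $T$, the family $B\cup A_T$ is linearly independent,
since the elements of $A_T$ are multiples of $y$ and those of $B$ do not
involve $y$. Extend $\Phi$ to a linear map $\Phi_T$ on its span by
\[
\Phi_T(\beta)=\Phi(\beta/y)+\delta_{(\lambda(T),\beta)}
\quad\text{for }\beta\in A_T .
\]
These maps depend only on $B$, $A_T$ and $\lambda(T)$, so they are the same for
$N$ and $N'$.

Compare \eqref{eq:plus} with \eqref{eq:lambda}. Induction from the leaves up
shows that, in both networks, $\Phi(\lambda(v))=m^+(v)$ in the directed part,
and $\Phi_T(\lambda(u))=m^+(u)$ for $u$ in $T$ or $T'$. Apply $\Phi$ to the
entries of directed edges, and $\Phi_T$ to the entries of $T$, of $T'$ and of
their edges. This turns $\gmu(N)=\gmu(N')$ into $R(N,m^+)=R(N',m^+)$, and
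Lemma~\ref{lem:plus} gives $N\cong N'$.
\end{proof}

\begin{remark}
The proof recovers $N$ from $\gmu(N)$ in polynomial time. Sort the vectors of
directed edges by increasing sum of coefficients, and keep each one that is not
in the span of its predecessors. This selects exactly $B$, because $B$ is
independent and each other vector is a sum of at least two of its elements. The
same procedure on $y$-parts finds each $A_T$. The maps $\Phi$ and $\Phi_T$ then
give $\mu_E(N^+)$, to which the reconstruction algorithms of \cite{MXA} apply.
\end{remark}

Theorem~\ref{thm:graded} can fail without (I1), even for binary rooted
networks.

\begin{example}\label{ex:crown}
Take hybrid nodes $h_1,\dots,h_4$, each with one leaf child. Let $z_j$ have
children $h_j$ and $h_{j+1}$, with indices modulo 4. Let $u$ have children
$z_1,z_3$, and let $u'$ have children $z_2,z_4$. The root has two children, one
with children $u$ and a leaf $a$, the other with children $u'$ and a leaf $b$.
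Exchanging $a$ and $b$ gives a non-isomorphic network. It has the same graded
representation, because $\lambda(u)=\lambda(u')$.
\end{example}

\subsection{Reconstructing an arbitrary network}\label{sec:nested}

To remove the hypothesis of independence, we give each omnian a coordinate of
its own. Its name must be comparable across networks.

\begin{defn}[\textbf{twins}]
Two omnians are \emph{twins} if they have the same child vector, and either
both lie in $\VD$, or they lie in root components $T$ and $T'$ (possibly equal)
with $\ch(T)=\ch(T')$. A network is \emph{twin-free} if no two distinct omnians
are twins.
\end{defn}

Being twins is an equivalence relation. Independent networks are twin-free, and
so are the networks in Example~\ref{ex:crown}.

Fix a \emph{canonical ordering}. This is a rule that orders the nodes of each
$\cL$-network so that, between isomorphic networks, the order-preserving
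bijection is an isomorphism. Let $\rk(z)$ be the position of an omnian $z$
within its class of twins, in this order. In a twin-free network $\rk(z)=1$ for
all $z$, and the ordering plays no role.

\begin{defn}[\textbf{nested $\mu$-representation}]
We define formal sums $\nu(u)$ of unit vectors, from the leaves up. Write
$\tau(u)=\sum_{(u,v)}\nu(v)$ and set
\[
\nu(u)=\begin{cases}
\delta_i&\text{if $u$ is the leaf labeled $i$,}\\
\tau(u)+\delta_{\name(u)}&\text{if $u$ is an omnian,}\\
\tau(u)&\text{otherwise.}
\end{cases}
\]
Here $\name(z)=(\tau(z),\rk(z))$ for $z\in\VD$, and
$\name(z)=(\tau(z),\tau(T),\rk(z))$ for $z$ in a root component $T$. The
\emph{nested $\mu$-representation} of $N$ is $\nu_E(N)=R(N,\nu)$.
\end{defn}

\begin{thm}\label{thm:nested}
For all $\cL$-networks $N$ and $N'$, we have $\nu_E(N)=\nu_E(N')$ if and only
if $N\cong N'$.
\end{thm}
\begin{proof}
If $N\cong N'$, then the order-preserving isomorphism preserves $\rk$, hence
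$\nu$.

For the converse, we first show that the omnians of any network $N$ have
distinct names. Form $N^+$ with each omnian labeled by itself. By
\eqref{eq:plus}, $\nu(v)$ is obtained from $m^+(v)$ by replacing each
$\delta_z$ with $\delta_{\name(z)}$. The network $N^+$ has no omnians, and tops
of $N$ are tops of $N^+$. So the vectors $m^+(v)$ of the tops of $N$ are
linearly independent, by Lemma~\ref{lem:independent}(2) applied to $N^+$.

The \emph{height} of a node is the length of a longest directed path starting
at it. Assume that the omnians in $\VD$ of height less than $j$ have distinct
names. Let $z,z'\in\VD$ be omnians of height at most $j$ with the same name.
The equality $\tau(z)=\tau(z')$ involves only leaves and omnians of height less
than $j$, so it implies
\[
\sum_v\bigl(\ch(z)_v-\ch(z')_v\bigr)\,m^+(v)=0 .
\]
Only tops contribute to this sum, so $\ch(z)=\ch(z')$. Thus $z$ and $z'$ are
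twins with $\rk(z)=\rk(z')$, and $z=z'$. By induction, all omnians in $\VD$
have distinct names.

Now let $z\in T$ and $z'\in T'$ be omnians in root components, with the same
name. The same argument gives $\ch(z)=\ch(z')$. Applied to $\tau(T)=\tau(T')$,
it gives $\ch(T)=\ch(T')$. Again $z=z'$. These names are triples, so they also
differ from the names in $\VD$.

Finally, assume that $\nu_E(N)=\nu_E(N')$. The name of an omnian occurs as a
coordinate in the entry of an edge into it, or in the entry of its root
component. So names label the omnians of $N$ and $N'$ bijectively by the same
set. With these labels $\nu=m^+$, and Lemma~\ref{lem:plus} gives $N\cong N'$.
\end{proof}

\section{The graded and nested $\mu$-distances}

\begin{defn}[\textbf{graded and nested $\mu$-distances}]
For $\cL$-networks $N$ and $N'$, let
\begin{align*}
\dg(N,N')&=|\gmu(N)\,\triangle\,\gmu(N')|,\\
\dn(N,N')&=|\nu_E(N)\,\triangle\,\nu_E(N')|.
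\end{align*}
\end{defn}

For $N_{\{1,4\}}$ and $N_{\{2,3\}}$ in Example~\ref{ex:family}, we have
$\dm=0$ and $\dg=4$. The unmatched entries are those of $(r,p)$ and $(r,q)$ in
each network. Our main theorem follows.

\begin{thm}\label{thm:main}
Let $\cL$ be a set of leaf labels.
\begin{enumerate}
\item For all pairs of $\cL$-networks, $\dm\leq\dg\leq\dn$. All three are equal
if both networks are strongly tree-child.
\item $\dg$ is a distance on the class of independent $\cL$-networks, which
contains all orchard $\cL$-networks. Moreover, $\dg(N,N')>0$ whenever $N$ is
independent and $N'$ is any $\cL$-network not isomorphic to $N$.
\item $\dn$ is a distance on the class of all $\cL$-networks.
\end{enumerate}
\end{thm}
\begin{proof}
The size of the symmetric difference is a distance on finite multisets. So part
2 follows from Proposition~\ref{prop:orchard} and Theorem~\ref{thm:graded}, and
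part 3 follows from Theorem~\ref{thm:nested}.

For part 1, define a linear map $\Psi$ by recursion on names. Let
$\Psi(\delta_i)=\delta_i$ for $i\in\cL$, and
\[
\Psi(\delta_{(\tau,j)})=(x-1)\Psi(\tau),\quad
\Psi(\delta_{(\tau,\tau',j)})=(y-1)\Psi(\tau).
\]
This map does not depend on the network, and $\Psi(\nu(u))=\lambda(u)$ by
induction from the leaves up. So $\Psi$ sends $\nu_E$ to $\gmu$, and setting
$x=y=1$ sends $\gmu$ to $\mu_E$. Applying one map to the elements of two
multisets cannot increase the size of their symmetric difference, which gives
the inequalities. Without omnians, $\nu=\lambda=m$.
\end{proof}

By part 1, $\dg$ and $\dn$ agree with the RF distance on rooted and unrooted
trees, as $\dm$ does \cite{MXA}.

We turn to running time. As in \cite{MXA}, we count arithmetic operations and
comparisons. We use the theorem of Babai and Luks \cite{BL} that there is a
canonical labeling algorithm for graphs whose running time is polynomial for
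each fixed bound on the degree. It provides a canonical ordering of
$\cL$-networks: subdivide each edge twice, and record directions and leaf
labels by node colors.

\begin{prop}\label{prop:time}
Let $N$ and $N'$ have $s$ nodes and edges in total, and at most $D$ omnians on
any directed path.
\begin{enumerate}
\item $\dg(N,N')$ can be computed with $\cO\bigl(s(n(D+1)+\log s)\bigr)$
operations on integers of $\cO(s)$ bits.
\item A randomized algorithm computes $\dg(N,N')$, with error probability
$\cO(s^{-2})$, using $\cO(s\log s)$ operations on integers of $\cO(\log s)$
bits.
\item If both networks are twin-free, then $\dn(N,N')$ can be computed with
$\cO(s^2\log s)$ operations on integers of $\cO(s)$ bits. With the ordering of
\cite{BL}, $\dn$ can be computed in polynomial time on every class of networks
of bounded degree.
\end{enumerate}
\end{prop}
\begin{proof}
Every coefficient counts paths, so it is at most $2^s$. Each representation is
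obtained with $\cO(s)$ vector operations, by one traversal of the directed part
and one of each root component.

For part 1, a graded vector has $\ell=\cO(n(D+1))$ coefficients. We can sort
$\cO(s)$ strings of length $\cO(\ell)$ with $\cO(s(\ell+\log s))$ comparisons
\cite{BS}. One pass through the sorted entries then gives $\dg$.

For part 2 we use hashing, as is done for the RF distance in \cite{SW}. Choose
a random prime $P\in[s^6,2s^6]$, and independent uniform residues $x_0$, $y_0$
and $a_i$ ($i\in\cL$) modulo $P$. Replace each vector $f$ by
$\sum_ia_if_i(x_0,y_0)\bmod P$. These residues obey \eqref{eq:lambda}, so they
can be computed with $\cO(s)$ operations and then sorted.

The answer is correct unless two distinct vectors get the same residue. A
nonzero coefficient of their difference has at most $s$ prime factors, so $P$
divides it with probability $\cO(s^{-5}\log s)$. Otherwise, the difference
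gives a nonzero polynomial modulo $P$ of degree at most $s+1$ in $x_0$, $y_0$
and the $a_i$. By the Schwartz-Zippel lemma \cite{Schwartz}, it vanishes with
probability at most $(s+1)/P$. A union bound over $\cO(s^2)$ pairs of vectors
proves part 2.

For part 3, suppose that $\rk$ is known. Traverse both networks from the leaves
up, and replace each name by a serial number kept in a common balanced search
tree. Every vector has at most $s$ coordinates, so the lookups and the final
sort take $\cO(s^2\log s)$ operations. For twin-free networks, $\rk=1$.
Otherwise, we find the classes of twins by comparing child vectors, and order
each class using \cite{BL}.
\end{proof}

For $D=0$, part 1 is the bound of \cite{MXA}. For large $D$, graded vectors are
longer than $\mu$-vectors. The next result shows that this cannot be avoided.
Call a labeling of the nodes of rooted networks \emph{downward} if the label of
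$v$ is determined by the subnetwork on $v$ and its descendants, up to
isomorphism, together with the in-degrees of these nodes in the whole network.
The vectors in \cite{CRV,CPRC,RIM} are downward labelings, and so is $\lambda$.

\begin{prop}\label{prop:lower}
Let $f$ be a downward labeling by vectors with $\rho$ coordinates, where each
coordinate of $f(v)$ counts some of the directed paths starting at $v$. For a
given $k$, suppose that the multisets $R(N_S,f)$ are distinct for all the
networks $N_S$ of Example~\ref{ex:family}. Then $\rho\geq c_0k/\log k$, for an
absolute constant $c_0>0$.
\end{prop}
\begin{proof}
No in-degree in $N_S$ depends on $S$, and neither does the label of any node
other than $p$, $q$ and $r$. So $R(N_S,f)$ is determined by $f(p)$, $f(q)$ and
$f(r)$. A path from a given node has $\cO(k)$ ways to enter the chain
$h_k,v_k,\dots,h_1,v_1$, and $\cO(k)$ ways to stop in it or leave it. Hence
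each coordinate takes at most $Ck^2$ values, for an absolute constant $C$.
There are $2^k-2$ sets $S$, so $(Ck^2)^{3\rho}\geq2^k-2$.
\end{proof}

Thus no fixed number of such coordinates separates orchard networks, even
rooted stack-free ones on four leaves. In particular, both conjectures of
\cite{MXA} need a degree restriction, in line with the counterexample in
\cite{RIM}. On four leaves and $\cO(k)$ edges, graded vectors have $\cO(k)$
coefficients, which matches the lower bound up to a factor $\cO(\log k)$.

\section{Conclusion and extensions}

Grading paths by omnians extends the distance of \cite{MXA} from strongly
tree-child networks to all orchard networks, without changing its values on the
original class. Nesting extends it to all semidirected networks.

Two limitations of $\dn$ remain. First, we prove a polynomial running time only
for twin-free networks and for networks of bounded degree. Deciding isomorphism
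of rooted phylogenetic networks is as hard as graph isomorphism \cite{CLRV14},
so a polynomial-time distance on all networks would solve that problem. Second,
when twins are present, the nonzero values of $\dn$ may depend on the canonical
ordering. The graded distance involves no such choice. It would be useful to
have a representation of all binary networks that treats twins symmetrically
and can still be compared in polynomial time.

Condition (I1) is closely related to being tree-based. A rooted network is
tree-based exactly when its omnians can be matched to distinct hybrid children
\cite{JvI}. Equivalently, their child vectors become linearly independent when
the nonzero coordinates are replaced by generic numbers. This suggests studying
graded vectors weighted by inheritance probabilities, as a way to compare
tree-based networks together with their edge parameters.

\end{document}
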